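\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Ll}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\def\P{{\mathbb P}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{How Lacunary Must a Hereditary Subsequence Be?\\ Nearly Linear Growth for Orthogonal Series and for the Strong Law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The subsequence theorems of \textsc{Menshov}, \textsc{R\'ev\'esz} and \textsc{Koml\'os} do not say how sparse the subsequence has to be. \textsc{Kashin} conjectured in 1985 that every orthonormal system has a convergence subsystem with indices $n_k=O(k^{1+\eps})$; the published bound is exponential. With no boundedness assumption on the system, we show that indices $n_k\le k^{1+o(1)}$ suffice for almost everywhere convergence in every order, as soon as $\sum_k a_k^2(\log\log k)^{4+\delta}<\infty$. In this unconditional form some unbounded weight is needed, whatever growth is allowed. For coefficients of decreasing modulus we prove the conjecture with no weight at all, and hereditarily. Thus \textsc{Kolmogorov}'s strong law holds, with every admissible norming, along all subsequences of a single subsequence of growth $k^{1+\eps}$.
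\end{abstract}

\noindent{\small {\sl AMS 2020 Subject Classification:} Primary 42C15, 60F15; Secondary 42A55, 60G42.}

\noindent{\small {\sl Keywords:} Subsequences, hereditary convergence, Koml\'os theorem, convergence subsystems, Weyl multipliers, pathwise inequalities}

\section{Introduction}

A sequence bounded in $\Ll^1$ has a subsequence all of whose subsequences obey the strong law of large numbers. This is the theorem of \textsc{Koml\'os} \cite{K1}. Recently \textsc{Berkes, Karatzas \& Schachermayer} \cite{BKS} determined which sequences admit such a lacunary/hereditary law.

For square-integrable functions there is a finer statement. Call $f_1,f_2,\dots$ a \emph{convergence system} if $\sum_k a_kf_k$ converges a.e.\ whenever $\sum_k a_k^2<\infty$. Call it an \emph{unconditional} one if this remains true after every rearrangement. \textsc{Menshov} \cite{Me} and \textsc{Marcinkiewicz} \cite{Ma} showed that every orthonormal system has a convergence subsystem, and \textsc{R\'ev\'esz} \cite{R} extended this to weakly null sequences in $\Ll^2$. The unconditional version came much later, from \textsc{Koml\'os} \cite{K2}; see also \textsc{Aldous} \cite{A} and the survey \cite{ABT}.

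All these proofs take the next index ``large enough'', and leave open how lacunary the subsequence has to be. For general bounded sequences no bound is possible. Indeed, repeat each member of a sequence of independent signs often enough; then any subsequence of prescribed growth contains runs so long that its \textsc{Ces\`aro} means diverge. Such repetitions are excluded by orthonormality or, more generally, by the condition
\begin{equation}\label{bessel}
\Big\|\sum_n a_nf_n\Big\|_2\le\|a\|:=\Big(\sum_n a_n^2\Big)^{1/2}\qquad\text{for all finitely supported real } (a_n).
\end{equation}
We call real-valued functions on $(\Omega,\mathcal F,\P)$ that satisfy \eqref{bessel} a \emph{\textsc{Bessel} sequence}. With $\langle f,g\rangle=\E(fg)$, the condition is equivalent to $\sum_n\langle f_n,g\rangle^2\le\|g\|_2^2$ for all $g\in\Ll^2$.

For orthonormal systems the question is classical (see \cite{Ba} for its history). Answering \textsc{Bennett}, \textsc{Kashin} \cite{Ka} showed that there are universal numbers $R_k$ such that every orthonormal system has a convergence subsystem with $n_k\le R_k$. He conjectured that growth of order $k^{1+\eps}$ suffices. \textsc{Karagulyan} \cite{Kar} reached exponential growth, and we know of no better published bound for arbitrary systems. \textsc{Bareladze} \cite{Ba} showed that $R_k=o(k\log k)$ is impossible.

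We obtain here the conjectured growth for every \textsc{Bessel} sequence, in two forms.
\begin{itemize}
\item \emph{Arbitrary coefficients, in arbitrary order} (Theorem \ref{T1}). Indices $n_k\le k^{1+o(1)}$ suffice, at the price of a weight $(\log\log k)^{4+\delta}$ on the squared coefficients. Some unbounded weight is unavoidable here, at any rate of growth (Proposition \ref{P1}).
\item \emph{Coefficients of decreasing modulus} (Theorem \ref{T3}). Indices $n_k=O(k^{1+\eps})$ suffice with no weight, hereditarily. This is the case that yields strong laws of large numbers.
\end{itemize}
We do \emph{not} prove \textsc{Kashin}'s conjecture in full: for arbitrary coefficients in the natural order, the iterated logarithm remains.

The subsystem is random, as in the work of \textsc{Bourgain} \cite{B1} and \textsc{Talagrand} \cite{Tal} on $\Lambda(p)$ sets. The argument then has three ingredients. The first is a \emph{pathwise} maximal inequality, in the manner of \textsc{Acciaio} et al.\ \cite{ABPST}; it needs the martingale property against one test function per step only. The second is a greedy extraction of terms nearly orthogonal to these test functions, justified by counting short descriptions. Counting of this kind goes back to sample compression \cite{LW}, and \textsc{Burstein, Iosevich \& Krause} \cite{BIK} use it in their greedy proof of the $\Lambda(p)$ theorem. The third ingredient deals with unbounded functions. We arrange that all selected functions distribute their variance in the same way over the possible heights. We then approximate the random clock of the partial sums, height by height, with \textsc{Maurey}'s sampling method \cite{P}.

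\section{Nearly Linear Growth in the Unconditional Convergence Theorem}

The following is a quantitative form of the theorem in \cite{K2}. It is proved in section \ref{S7}.

\begin{theorem}\label{T1}
{\bf Unconditional Convergence along a Nearly Linear Subsequence:}
There are numbers $R_k=k^{1+o(1)}$ with the following property. Every \textsc{Bessel} sequence has a subsequence $f_{n_1},f_{n_2},\dots$, with $n_k\le R_k$ for all $k$, such that whenever
\begin{equation}\label{weyl}
\sum_{k\ge1}a_k^2\,\big(\log\log(k+2)\big)^{4+\delta}<\infty\qquad\text{for some }\delta>0,
\end{equation}
every rearrangement of the series $\sum_k a_kf_{n_k}$ converges a.e.
\end{theorem}

The exceptional null set may depend on the coefficients and on the rearrangement. The theorem rests on a finite inequality, which is the main result of the paper and is proved in section \ref{S6}.

\begin{theorem}\label{T2}
{\bf The Maximal Inequality:}
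For every $\eps\in(0,1)$ there are constants $C_\eps,N_\eps$ with the following property. If $f_1,\dots,f_N$ is a \textsc{Bessel} sequence and $N\ge N_\eps$, there is a set $I\subseteq\{1,\dots,N\}$ with $|I|\ge N^{1-\eps}$ such that
\begin{equation}\label{main}
\E\max_{t\le T}\Big|\sum_{k\le t}a_kf_{n_k}\Big|\le C_\eps(\log\log N)^{3/2}\,\|a\|
\end{equation}
for all distinct $n_1,\dots,n_T\in I$, listed in any order, and all real $a_1,\dots,a_T$.
\end{theorem}

\begin{remark}
Without selection, the factor in \eqref{main} is the \textsc{Menshov--Rademacher} factor $\log N$. The weight in \eqref{weyl} is then $\log^2k\,(\log\log k)^{1+\delta}$, and this fails for $\delta=0$ (\textsc{Orlicz}, \textsc{Tandori}; see \cite{KS}).

Earlier results on dense subsystems assume more than square-integrability. For uniformly bounded systems, \eqref{main} holds without the iterated logarithm, by \cite{B1} and the \textsc{Erd\H os--Stechkin} maximal inequality (see \cite{KS}). \textsc{Kashin \& Limonova} \cite{KL,Li} improve on the factor $\log N$ for still denser subsystems, under boundedness in $\Ll^\infty$ or in $\Ll^p$ with $p>2$. An iterated logarithm appears also in \textsc{Bourgain}'s theorem \cite{B2} on rearrangements of uniformly bounded systems, where by \textsc{Lewko} \cite{Le} it cannot be replaced by a constant.
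\end{remark}

\subsection{A Counterexample}

The theorem of \cite{Ka} has no unconditional counterpart, so the weight in \eqref{weyl} cannot simply be dropped. The proof is in section \ref{S8}.

\begin{proposition}\label{P1}
{\bf No Growth Rate Without a Weight:}
For every positive sequence $(R_k)$ there are an orthonormal martingale difference sequence $(f_n)$ and weights $w_k\uparrow\infty$ with the following property. For every subsequence with $n_k=O(R_k)$ there are coefficients with $\sum_k a_k^2w_k<\infty$ for which some rearrangement of $\sum_k a_kf_{n_k}$ diverges a.e.
\end{proposition}

\section{Nearly Linear Growth in the Lacunary/Hereditary SLLN}

Call $(a_k)$ \emph{decreasing on its support} if $|a_k|\ge|a_l|$ whenever $k<l$ and $a_k\ne0$. Signs are arbitrary and zeros may occur anywhere, so the next result applies to all further subsequences at once. It is proved in section \ref{S5}.

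\begin{theorem}\label{T3}
{\bf Kashin's Conjecture for Decreasing Coefficients:}
For every $\eps>0$ there is a constant $K_\eps$ with the following property. Every \textsc{Bessel} sequence has a subsequence with $n_k\le K_\eps k^{1+\eps}$ such that
\begin{equation}\label{mono}
\Big\|\sup_t\Big|\sum_{k\le t}a_kf_{n_k}\Big|\,\Big\|_2\le K_\eps\|a\|
\end{equation}
for every $a\in\ell^2$ that is decreasing on its support. For such $a$, the series $\sum_k a_kf_{n_k}$ converges a.e.
\end{theorem}

Applying this with coefficients $1/b_k$, and then \textsc{Kronecker}'s lemma, gives the following.

\begin{corollary}\label{C1}
{\bf The Hereditary Kolmogorov Law:}
Let $(m_k)$ be any subsequence of the $(n_k)$ in Theorem \ref{T3}, and let $0<b_1\le b_2\le\cdots$ satisfy $\sum_k b_k^{-2}<\infty$. Then
\[
\lim_{N\to\infty}\frac1{b_N}\sum_{k=1}^Nf_{m_k}=0\qquad\text{a.e.}
\]
\end{corollary}

\begin{remark}
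This is \textsc{Kolmogorov}'s condition for independent centered variables of unit variance. For a general orthonormal system, monotonicity of the coefficients gains nothing: \textsc{Tandori} \cite{Tan} showed that the weight $\log^2k$ is still needed.
\end{remark}

\section{Some Elementary Tools}

Logarithms are natural. We use the \textsc{Menshov--Rademacher} inequality (see \cite{KS}), whose usual dyadic proof needs only \eqref{bessel}: for distinct $n_1,\dots,n_T$ with $T\le2^J$,
\begin{equation}\label{RM}
\Big\|\max_{t\le T}\Big|\sum_{k\le t}a_kf_{n_k}\Big|\,\Big\|_2\le(J+1)\|a\|.
\end{equation}
The same dyadic argument gives a dual statement.

\begin{lemma}\label{curve}
Let $g_0,\dots,g_{2^J-1}\in\Ll^2$ and put $V^2=\|g_0\|_2^2+\sup\sum_r\|g_{t_{r+1}}-g_{t_r}\|_2^2$, with the supremum over all nonrandom $t_0<t_1<\cdots$. Then, for a \textsc{Bessel} sequence,
\[
\sum_n\max_t\,\langle f_n,g_t\rangle^2\le(J+1)^2V^2 .
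\]
\end{lemma}

\noindent{\it Proof:} By the binary expansion of $t$, each $g_t$ is the sum of $g_0$ and of at most one increment $\Delta_{r,v}=g_{(2v+1)2^r}-g_{2v2^r}$ for each $0\le r<J$. Hence
\[
\max_t\langle f_n,g_t\rangle^2\le(J+1)\Big(\langle f_n,g_0\rangle^2+\sum_{r,v}\langle f_n,\Delta_{r,v}\rangle^2\Big).
\]
Sum over $n$, and note that for fixed $r$ the increments are taken over disjoint intervals. \qed

\medskip
Random selections are made on an auxiliary probability space, with symbols $\mathbf P$ and $\mathbf E$.

\begin{lemma}\label{select}
Let the indices $n$ belong to $\Lambda$ independently, with probabilities $\kappa_n^{-2}$, where $\kappa_n\ge1$. If $X$ is a fixed set with $\sum_{n\in X}\kappa_n^{-1}\le\ell$, then
\[
\mathbf P\Big(\sum_{n\in X\cap\Lambda}\log\kappa_n>2\ell\Big)\le e^{-\ell}.
\]
\end{lemma}

\noindent{\it Proof:} We have $\mathbf E\prod_{n\in X\cap\Lambda}\kappa_n\le\prod_{n\in X}(1+\kappa_n^{-1})\le e^\ell$. Apply \textsc{Markov}'s inequality. \qed

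\medskip
Finally, call a vector \emph{dyadic} if each entry is $0$ or $\pm2^{-i}$ with $i\in\mathbb Z$. If $a_k\neq0$, define $i_k$ by $2^{-i_k}\le|a_k|<2^{1-i_k}$. Expanding $2^{i_k}|a_k|$ in base two, we get
\begin{equation}\label{dyadic}
a=\sum_{r\ge0}2^{-r}a^{(r)},\qquad a^{(r)}_k\in\{0,\ \mathrm{sgn}(a_k)2^{-i_k}\}.
\end{equation}
Here $\|a^{(r)}\|\le\|a\|$, and $a^{(r)}$ is decreasing on its support if $a$ is. So, up to a factor $2$, it suffices to prove \eqref{main} and \eqref{mono} for dyadic vectors.

\section{The Proof of Theorem \ref{T3}}\label{S5}

Put $\gamma=\eps/(1+\eps)$. Let each $n\ge2$ belong to $\Lambda$ independently, with probability $n^{-\gamma}$. Almost surely $|\Lambda\cap[2,n]|\sim n^{1-\gamma}/(1-\gamma)$. Hence, with probability at least $1/2$, the $k$-th element of $\Lambda$ is at most $C_0k^{1+\eps}$ for every $k$. The constants $C_0,C_1,\dots$ in this section depend only on $\eps$.

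\medskip\noindent
{\bf STEP 1: Words and Their Exceptional Sets.}
A \emph{letter} is a pair $(n,c)$, where $n\ge2$ and $c$ is a signed power of two with $n^{-2}<|c|\le1$. A \emph{word} $w$ is a list of $s\ge0$ letters $(\nu_k,c_k)$ with $\nu_1<\dots<\nu_s$ and $\|w\|^2:=\sum c_k^2\le1$. Put $S_0=0$ and $S_k=\sum_{l\le k}c_lf_{\nu_l}$. For $n\ge2$, let $k(n)$ be the number of letters of $w$ with index less than $n$, and define
\[
g_{w,n}=\max_{0\le l\le k(n)}S_l+\min_{0\le l\le k(n)}S_l,\qquad
X_w=\big\{n\ge2:\ |\langle f_n,g_{w,n}\rangle|>(k(n)+1)^{-1/2}n^{-\gamma/8}\big\}.
\]
Whether $n\in X_w$ depends only on the letters with index less than $n$.

Consider the range $2^j\le n<2^{j+1}$. There $\|g_{w,n}\|_2\le j+2$, by \eqref{RM}. Also, $|g_{w,n'}-g_{w,n}|$ is at most twice the maximal partial sum formed from the letters with indices in $[n,n')$. By \eqref{RM} again, the functions $g_{w,n}$ of this range have $V^2\le5(j+2)^2$. Lemma \ref{curve} shows that $X_w$ has at most $5(j+2)^4(s+1)2^{(j+1)\gamma/4}$ elements in the range. Summing over $j$,
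\[
\sum_{n\in X_w}n^{-\gamma/2}\le C_1(s+1).
\]
Put $\ell(w)=C_2(1+\sum_k\log\nu_k)$, with $C_2\ge\max(2C_1,3)$, so that $C_1(s+1)\le\ell(w)$. At most $4\log_2n+2$ letters have index $n$. Hence, for $C_2$ large enough,
\[
\sum_we^{-\ell(w)}\le e^{-C_2}\prod_{n\ge2}\big(1+(4\log_2n+2)n^{-3}\big)\le\frac14 .
\]
Apply Lemma \ref{select} with $\kappa_n=n^{\gamma/2}$. We can then fix a set $\Lambda$ that has the required growth and satisfies
\begin{equation}\label{cost}
\sum_{n\in X_w\cap\Lambda}\log n\le C_3\Big(1+\sum_k\log\nu_k\Big)\qquad\text{for every word }w.
\end{equation}
The subsequence of the theorem is the enumeration of $\Lambda$.

\medskip\noindent
{\bf STEP 2: Words Without Exceptional Letters.}
Let $y_0=0,y_1,\dots,y_s$ be real numbers, with running maxima $\bar y_k$. Summation by parts gives
\[
\sum_k\bar y_{k-1}(y_k-y_{k-1})=\bar y_sy_s-\sum_k\bar y_k(\bar y_k-\bar y_{k-1})\le\bar y_sy_s-\tfrac12\bar y_s^{\,2}\le y_s^2-\tfrac14\bar y_s^{\,2}.
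\]
This is the pathwise \textsc{Doob} inequality of \cite{ABPST}. Applying it to $(S_k)$ and to $(-S_k)$, and adding,
\[
\max_kS_k^2\le8S_s^2-4\sum_kc_k\,f_{\nu_k}\,g_{w,\nu_k}.
\]
Suppose that no index of $w$ lies in $X_w$. Since $\nu_k\ge k$, taking expectations gives
\begin{equation}\label{clean}
\E\max_kS_k^2\le8+4\sum_k|c_k|\,k^{-1/2-\gamma/8}\le C_4^2 .
\end{equation}

\medskip\noindent
{\bf STEP 3: Greedy Extraction.}
Let $u$ be a word with indices in $\Lambda$ and with coefficients of nonincreasing modulus. Read its letters in order. \emph{Accept} $(n,c)$ if $n\notin X_w$, where $w$ is the word of the letters accepted so far; otherwise \emph{reject} it. The first letter is accepted, since its test function is zero. The word $u_{\rm acc}$ of all accepted letters satisfies \eqref{clean}.

Fix $t$, and let $w$ consist of the accepted letters with index at most $t$. All rejected indices up to $t$ lie in $X_w\cap\Lambda$. If there is one, then $w$ is nonempty. Since $\log2>1/2$, the bound \eqref{cost} gives
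\[
\sum_{n\le t,\ \rm rejected}\log n\le3C_3\sum_{n\le t,\ \rm accepted}\log n\qquad\text{for every }t.
\]
The weights $c^2/\log n$ are nonincreasing along $u$. So \textsc{Abel} summation yields $\|u_{\rm rej}\|^2\le3C_3\|u_{\rm acc}\|^2$, that is,
\[
\|u_{\rm rej}\|\le\theta\|u\|,\qquad\theta:=\big(3C_3/(1+3C_3)\big)^{1/2}<1 .
\]

\medskip\noindent
{\bf STEP 4: Conclusion.}
Let $K(T)$ be the best constant in \eqref{mono} for dyadic vectors that are decreasing on their support and use only indices in $\Lambda\cap[2,T]$. It is finite, by \eqref{RM}. Take such a vector $a\neq0$, scaled by a power of two so that $1/2<\|a\|\le1$. The terms $cf_n$ with $|c|\le n^{-2}$ contribute at most $\sum_{n\ge2}n^{-2}\le1$ to the left side of \eqref{mono}. The others form a word as in Step 3. Hence the left side is at most
\[
1+C_4+\theta K(T)\|a\|\le\big(2+2C_4+\theta K(T)\big)\|a\|.
\]
So $K(T)\le(2+2C_4)/(1-\theta)$ for all $T$. With \eqref{dyadic} and monotone convergence, this proves \eqref{mono}. Applying \eqref{mono} to the tails of $a$ gives convergence a.e. \qed

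\section{The Proof of Theorem \ref{T2}}\label{S6}

Put $\gamma=\eps/3$. It suffices to treat $N=2^J$ with $J$ large in terms of $\eps$, and to find $I$ with $|I|\ge\frac12N^{1-2\gamma}$. Throughout, $C$ denotes constants depending only on $\eps$, and
\begin{equation}\label{param}
b=\lceil14\log_2J\rceil,\qquad\eta=J^{-8},\qquad M=J^{12},\qquad L=(2M+3)^2 .
\end{equation}

Here is the plan. A random selection controls the functions with coefficient $2^{-i}$ only against test functions that can be described with far fewer than $4^i$ indices. Such a description is enough to approximate the quadratic variation due to values $|f_n|\le2^{i-b}$. We use this clock to cut time into pieces, on which only the larger values still matter. The cost of the larger values is then summed over a binary tree of coefficient sizes.

\subsection{A Pathwise Inequality}

Fix $\lambda>0$, real numbers $x_1,\dots,x_m$, and subsets $R_1,\dots,R_L$ of $\{1,\dots,m\}$. Put $q_k=x_k^2\,\ind\{|x_k|\le\lambda/2\}$. For $1\le u\le L$ and $\sigma=\pm1$, define
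\[
Z_k^{u,\sigma}=\sum_{j\le k,\ j\in R_u}\Big(\frac{\sigma x_j}\lambda-\frac{q_j}{\lambda^2}\Big),\qquad
H_k=\sum_{u,\sigma}\exp Z_k^{u,\sigma},\qquad\bar H_k=\max_{0\le j\le k}H_j ,
\]
and the \emph{multipliers}
\begin{equation}\label{mult}
g_k=\frac1{\bar H_{k-1}}\sum_{u:\,k\in R_u}\ \sum_{\sigma=\pm1}\sigma\exp Z_{k-1}^{u,\sigma}.
\end{equation}
Note that $|g_k|\le1$, that $g_1=0$, and that $g_k$ does not depend on $x_k$. The proof below combines the exponential weights of \cite{CMS} with a potential of \textsc{Az\'ema--Yor} type \cite{AY}.

\begin{lemma}\label{path}
For all $u$ and $k$,
\[
\Big|\sum_{j\le k,\ j\in R_u}x_j\Big|\le\frac1\lambda\sum_{j\le k,\ j\in R_u}q_j+\lambda(1+\log2L)+\sum_{j=1}^mg_jx_j+2\sum_{j=1}^m|x_j|\,\ind\{|x_j|>\lambda/2\}.
\]
\end{lemma}

\noindent{\it Proof:} Put $\Phi_j=\log\bar H_j+H_j/\bar H_j$. Let $\phi(r)=r$ for $0<r\le1$, and $\phi(r)=1+\log r$ for $r\ge1$. Then
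\[
\Phi_j-\Phi_{j-1}=\phi(H_j/\bar H_{j-1})-\phi(H_{j-1}/\bar H_{j-1}).
\]
Suppose $|x_j|\le\lambda/2$. We use $\phi(r)\le r$, with equality for $r\le1$, and $e^{y-y^2}\le1+y$ for $|y|\le1/2$. These give $\Phi_j-\Phi_{j-1}\le(H_j-H_{j-1})/\bar H_{j-1}\le g_jx_j/\lambda$.

Suppose $|x_j|>\lambda/2$. Then $H_j\le e^{|x_j|/\lambda}H_{j-1}$. The function $z\mapsto\phi(e^z)$ is increasing and $1$-\textsc{Lipschitz}, so $\Phi_j-\Phi_{j-1}\le|x_j|/\lambda\le(g_jx_j+2|x_j|)/\lambda$.

Sum over $j$, and use $\Phi_0=1+\log2L$ and $\Phi_m\ge\log\bar H_m\ge Z_k^{u,\sigma}$. \qed

\subsection{The Choice of the Subsystem}

\noindent
{\bf STEP 1: A Common Profile of Heights.}
Put $p_n(0)=\E(f_n^2;\,|f_n|\le1)$, and $p_n(h)=\E(f_n^2;\,2^{h-1}<|f_n|\le2^h)$ for $1\le h\le J$.

\begin{lemma}\label{profile}
There are a set $U\subseteq\{1,\dots,N\}$ with $|U|\ge N^{1-\gamma}$ and numbers $p(0),\dots,p(J)\ge1/J$ such that $\sum_hp(h)\le C$, and $p_n(h)\le p(h)$ for all $n\in U$ and all $h$.
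\end{lemma}

\noindent{\it Proof:} Let $v=\lceil6/\gamma\rceil$. Split $\{0,\dots,J\}$ into $\nu=\lceil(J+1)/v\rceil$ windows, each of at most $v$ elements. For the $r$-th window put $e_n(r)=\lceil\nu\sum p_n(h)\rceil$, with the sum over $h$ in that window. Since $\E f_n^2\le1$, we have $\sum_re_n(r)\le2\nu$. So the vector $e_n$ takes at most $\binom{3\nu}{\nu}\le8^\nu\le N^\gamma$ values. Let $e$ be the most frequent value, and let $U=\{n:e_n=e\}$. Put $p(h)=e(r)/\nu+1/J$ for $h$ in the $r$-th window. Then $\sum_hp(h)\le2v+2$. \qed

\medskip\noindent
{\bf STEP 2: Terms, Samples and Records.}
The following objects do not depend on the random selection to be made.

A \emph{term} is a triple $e=(t,n,c)$. It has a \emph{position} $t\in\{1,\dots,N\}$, an \emph{index} $n\in\{1,\dots,N\}$, and a coefficient $c=\pm2^{-i}$; the integer $i\in\{0,\dots,J\}$ is its \emph{level}. We write $x_e=cf_n$. A \emph{configuration} is a set $A$ of terms with distinct positions, distinct indices, and $\|A\|^2:=\sum c^2\le1$. We order terms \emph{lexicographically}: first by increasing level, then by increasing position.

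For $0\le d\le J$, call a real number $y$ \emph{$d$-light} if $d\ge b$ and $|y|\le2^{d-b}$. Put $\psi_d(y)=y^2$ if $y$ is $d$-light, and $\psi_d(y)=0$ otherwise. Thus $\psi_{d'}\le\psi_d$ when $d'\le d$.

For $d\ge b$, a \emph{$d$-sample} is a list of
\[
s_d=4^{d-b}J^{19}\le4^dJ^{-8}
\]
entries, each of which is either blank or a pair (position, index). For $d<b$ it is the empty list. A $d$-sample defines the increasing random function
\[
\widehat W_d(t)=\frac1{s_d}\sum_{\text{entries }(t',n):\ t'\le t}\psi_d(f_n),\qquad0\le t\le N,
\]
with $\widehat W_d=0$ for $d<b$. It also defines the random points
\[
\tau_{d,u}=\min\{t\ge0:\widehat W_d(t)\ge u\eta\},\qquad0\le u\le M,\quad\min\emptyset:=N .
\]
Given a $d'$-sample and a $d$-sample, consider the $2M+3$ points $\tau_{d',u}$, $\tau_{d,u}$ and $N$. The \emph{tests} $R_1,\dots,R_L$ are the random intervals $(\tau,\tau']$ formed from all ordered pairs of these points; some may be empty. A term belongs to a test if its position does.

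A \emph{record} $\bw$ consists of levels $d'\le d\le i$, a $d'$-sample, a $d$-sample, a power of two $\lambda\in[J^{-4},1]$, and a configuration $B$. Given a position $t$, list the terms of $B$ that lexicographically precede $(i,t)$, and append one more term with position $t$. For each $\omega$, form the multiplier \eqref{mult} of this last term, using the numbers $x_e(\omega)$, the tests, and $\lambda$. Call it $g_{\bw,t}(\omega)$; it does not depend on the index or coefficient of the appended term. Put
\[
X_{\bw}=\big\{n\le N:\ \max_t|\langle f_n,g_{\bw,t}\rangle|>2^{-i}\big\}.
\]

\begin{lemma}\label{small}
$|X_{\bw}|\le C\,4^iJ^{14}$.
\end{lemma}

\noindent{\it Proof:} Let $t<t'$. The lists defining $g_{\bw,t}$ and $g_{\bw,t'}$ differ by the terms of $B$ with level $i$ and position in $[t,t')$. Let $S^*$ be the maximal absolute partial sum of the $x_e$ for these terms, and let $Q$ be the sum of their squares.

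The tests are intervals. So, while these terms are being added, each $Z^{u,\sigma}$ stays within
\[
\delta:=2S^*/\lambda+Q/\lambda^2
\]
of its previous value. Hence $\bar H$ increases by a factor of at most $e^\delta$, and each weight $\exp(Z^{u,\sigma})/\bar H$ is multiplied by a number in $[e^{-2\delta},e^{\delta}]$. The weights have sum at most $1$.

If none of the $2M+3$ endpoints lies in $[t,t')$, then $t$ and $t'$ belong to the same tests. In that case $|g_{\bw,t}-g_{\bw,t'}|\le\min(e^{2\delta}-1,2)\le7\min(\delta,1)$. In all cases, therefore,
\[
|g_{\bw,t}-g_{\bw,t'}|^2\le49\,\lambda^{-2}\big(8(S^*)^2+2Q\big)+4\cdot\ind\{\text{some endpoint lies in }[t,t')\}.
\]
Sum this over disjoint intervals $[t,t')$ and take expectations. By \eqref{RM}, and since $\|B\|\le1$ and $\lambda\ge J^{-4}$, the result is at most $CJ^{10}+4(2M+3)$. So the family $(g_{\bw,t})_t$ has $V^2\le CJ^{12}$. Now apply Lemma \ref{curve}. \qed

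\medskip\noindent
{\bf STEP 3: The Random Selection.}
Let each $n\in U$ belong to $I$ independently, with probability $N^{-\gamma}$. For a record, put
\[
\ell(\bw)=10J\,\big(|B|+4^iJ^{-8}+1\big).
\]
By Lemma \ref{small}, $|X_{\bw}|N^{-\gamma/2}\le\ell(\bw)$ for large $J$.

There are at most $N$ choices of $(d',d,i,\lambda)$. There are at most $N^3$ choices for each term of $B$, and for each of the at most $2\cdot4^iJ^{-8}$ sample entries. As $e^{-J}\le1/N$, it follows that $\sum_{\bw}e^{-\ell(\bw)}\le2N^{-9}$.

Apply Lemma \ref{select} to the sets $X_{\bw}\cap U$, with $\kappa_n=N^{\gamma/2}$, and apply \textsc{Chebyshev}'s inequality to $|I|$. We can then fix $I\subseteq U$ with $|I|\ge\frac12N^{1-2\gamma}$ and
\begin{equation}\label{few}
|X_{\bw}\cap I|\le\frac{60}\gamma\,\big(|B|+4^iJ^{-8}+1\big)\qquad\text{for every record }\bw.
\end{equation}
This is the set of the theorem.

\subsection{The Estimate for One Group of Levels}

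Fix levels $d'\le d\le d''\le J$, a $d'$-sample and a $d$-sample. Let $A$ be a configuration with indices in $I$ and levels in $[d,d'']$. Define $Y(A)$ as the maximum of $|\sum_{e\in A'\cap R}x_e|$ over all tests $R$ and all lexicographic initial segments $A'$ of $A$ such that
\begin{equation}\label{lightmass}
\sum_{(t,n,c)\in A'\cap R}c^2\,\psi_{d'}(f_n)\le3\eta .
\end{equation}
Put $P=\sum p(h)$, with the sum over $0\le h\le d''$ such that $h>d'-b$. Then $1/J\le P\le C$.

\begin{proposition}\label{group}
$\E\,Y(A)\le C\big(\|A\|\sqrt{P\log J}+\|A\|^2+J^{-3/2}\big)$.
\end{proposition}

\noindent{\it Proof:} Condition \eqref{lightmass} passes to subsets. Hence $Y(A)\le Y(B)+Y(A\setminus B)$ for $B\subseteq A$. Also, by \eqref{RM} applied to each level separately, $\E\,Y(A)\le2(J+1)^{3/2}\|A\|$. This is at most $CJ^{-3/2}$ when $\|A\|\le J^{-3}$.

It therefore suffices to show the following. If $\beta:=\|A\|>J^{-3}$, there is $B\subseteq A$ with
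\begin{equation}\label{piece}
\|A\setminus B\|\le\theta\beta,\qquad\E\,Y(B)\le C\big(\beta\sqrt{P\log J}+\beta^2\big),
\end{equation}
where $\theta<1$ depends only on $\eps$. Indeed, we then repeat the construction on $A\setminus B$ until the norm of the remainder is at most $J^{-3}$, and sum two geometric series.

\medskip\noindent
{\it The construction.} Let $\lambda$ be the power of two with $\lambda\le\beta\sqrt{P/\log J}<2\lambda$. For large $J$ it lies in $[J^{-4},1]$. Read the terms of $A$ lexicographically. Accept a term $(t,n,c)$ of level $i$ if
\begin{equation}\label{accept}
|\langle f_n,g_{\bw,t}\rangle|\le2^{-i}=|c|.
\end{equation}
Here $\bw$ is the record made of $d',d,i$, the two samples, $\lambda$, and the terms accepted so far. Let $B$ be the set of accepted terms. The first term of $A$ is accepted, because its multiplier is zero.

\medskip\noindent
{\it The first bound in \eqref{piece}.} Let $m_i$ and $r_i$ be the numbers of accepted and of rejected terms of level $i$. Let $\bw_i$ be the record with top level $i$ whose configuration consists of all accepted terms of level at most $i$. The function $g_{\bw_i,t}$ depends only on the terms that precede $(i,t)$. So every rejected term of level $i$ has its index in $X_{\bw_i}\cap I$. If $r_i>0$, then $\sum_{j\le i}m_j\ge1$. Hence \eqref{few} gives
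\[
r_i\le\frac{120}\gamma\Big(\sum_{j\le i}m_j+4^iJ^{-8}\Big).
\]
Multiply by $4^{-i}$ and sum over $i$. Since $\beta^2>J^{-6}$, we get for large $J$
\[
\|A\setminus B\|^2\le\frac{160}\gamma\|B\|^2+\frac{120}\gamma(J+1)J^{-8}\le\frac{160}\gamma\|B\|^2+\frac{\beta^2}2 .
\]
Thus $\|B\|^2\ge\beta^2/(2+320/\gamma)$, which is the first bound.

\medskip\noindent
{\it The second bound in \eqref{piece}.} For each $\omega$, apply Lemma \ref{path} to the terms of $B$ in lexicographic order. The multiplier $g_e$ of a term $e$ is exactly the function tested in \eqref{accept}. Hence
\[
\E\sum_{e\in B}g_ex_e\le\|B\|^2\le\beta^2 .
\]
Call $e=(t,n,c)$ light at $\omega$ if $f_n(\omega)$ is $d'$-light. A light term has $|x_e|\le2^{-d}2^{d'-b}\le2^{-b}\le\lambda/2$, so it does not enter the last sum in Lemma \ref{path}. By \eqref{lightmass}, the light terms contribute at most $3\eta/\lambda$ to the first sum there. Every other term contributes at most $4\min(x_e^2/\lambda,|x_e|)$ to these two sums together. Therefore
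\[
Y(B)\le\frac{3\eta}\lambda+\lambda(1+\log2L)+\sum_{e\in B}g_ex_e+4\sum_{e\in B,\ e\text{ not light}}\min\big(x_e^2/\lambda,\,|x_e|\big).
\]
Let $e$ have level $i\le d''$. If $e$ is not light and $|x_e|\le1$, then $|f_n|$ lies in one of the height classes $h$ with $d'-b<h\le i$. If $|x_e|>1$, the minimum is at most $x_e^2$. As $n\in U$, Lemma \ref{profile} shows that the last sum has expectation at most $\beta^2(P/\lambda+1)$. Thus
\[
\E\,Y(B)\le\frac{3\eta}\lambda+\lambda(1+\log2L)+\frac{4\beta^2P}\lambda+5\beta^2 .
\]
Here $\eta/\lambda\le J^{-4}\le\beta\sqrt P$ and $\log2L\le C\log J$. The choice of $\lambda$ now gives the second bound. \qed

\subsection{Approximating the Random Clocks}

Let $A$ be any configuration. Its clock for the $d$-light values is
\[
W_d(t)=\sum_{(t',n,c)\in A:\ t'\le t}c^2\,\psi_d(f_n),\qquad0\le t\le N .
\]

\begin{lemma}\label{clock}
One can choose a $d$-sample for each $0\le d\le J$, and an event $\Omega_0$ with $\P(\Omega\setminus\Omega_0)\le CJ^{-2}$, with the following property. On $\Omega_0$, for all $d$ and $t$, there is a point $\tau_d(t)\in\{\tau_{d,0},\dots,\tau_{d,M}\}$ such that
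\[
\tau_d(t)\le t,\qquad W_d(t)-W_d(\tau_d(t))\le3\eta .
\]
Moreover, $\tau_0(t)=0$.
\end{lemma}

\noindent{\it Proof:} For $d<b$ we have $W_d=\widehat W_d=0$. Let $d\ge b$. Draw the $s_d$ entries independently, taking the position and index of the term $(t,n,c)\in A$ with probability $c^2$, and a blank with the remaining probability. Then $\mathbf E\,\widehat W_d(t)=W_d(t)$.

Fix $\omega$. Symmetrize with random signs, and apply \textsc{Doob}'s $\Ll^2$ inequality to the entries sorted by position. This gives
\[
\mathbf E\max_t|\widehat W_d(t)-W_d(t)|^2\le\frac{16}{s_d}\sum_{(t,n,c)\in A}c^2\,\psi_d(f_n)^2\le\frac{16\cdot4^{d-b}}{s_d}\,W_d(N).
\]
Since $\E\,W_d(N)\le1$, some sample satisfies $\E\max_t|\widehat W_d(t)-W_d(t)|^2\le16J^{-19}$. Fix such a sample; for it, $\E\,\widehat W_d(N)\le2$.

Let $\Omega_0$ be the event that, for every $d$, we have $\max_t|\widehat W_d(t)-W_d(t)|\le\eta$ and $\widehat W_d(N)\le M\eta=J^4$. Its complement has probability at most $(J+1)(16J^{-3}+2J^{-4})$. On $\Omega_0$, put $\tau_d(t)=\tau_{d,u}$ with $u=\lfloor\widehat W_d(t)/\eta\rfloor\le M$. Then $\tau_d(t)\le t$ and $\widehat W_d(t)-\widehat W_d(\tau_d(t))<\eta$, and the claims follow. \qed

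\subsection{Proof of Theorem \ref{T2}}

By \eqref{dyadic} and scaling, we may assume that $a$ is dyadic and $\|a\|\le1$. Coefficients of modulus below $2^{-J}$ contribute at most $N2^{-J}=1$ to \eqref{main}. The other nonzero terms $(k,n_k,a_k)$ form a configuration $A$ with indices in $I$.

For a set $D$ of levels, let $A_D$ consist of the terms of $A$ with level in $D$. Let $S_D(t)$ be the sum of $x_e$ over those terms of $A_D$ with position at most $t$. Write $S_i$ for $S_{\{i\}}$ and $S$ for $\sum_iS_i$. We must show that $\E\max_t|S(t)|\le C(\log J)^{3/2}$.

Take the samples and the event $\Omega_0$ of Lemma \ref{clock}. By \eqref{RM} and \textsc{Cauchy--Schwarz},
\[
\E\big(\max_t|S(t)|;\ \Omega\setminus\Omega_0\big)\le(J+1)\cdot CJ^{-1}\le C .
\]

Let $G=\lceil\log_2(J+1)\rceil$, and put $i^{(r)}=2^r\lfloor i2^{-r}\rfloor$, so that $i^{(0)}=i$ and $i^{(G)}=0$. On $\Omega_0$, fix $t$ and write $\tau_d$ for $\tau_d(t)$. Since $\tau_0=0$,
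\[
S_i(t)=\big[S_i(t)-S_i(\tau_i)\big]+\sum_{r=0}^{G-1}\big[S_i(\tau_{i^{(r)}})-S_i(\tau_{i^{(r+1)}})\big].
\]
Let $\mathcal D_r$ be the family of sets $D=[d,d+2^r)\cap\{0,\dots,J\}$, where $d\le J$ is a multiple of $2^r$. For such a set put $d'=d^{(r+1)}$. Summing over $i$ gives
\begin{equation}\label{tree}
S(t)=\sum_{i=0}^J\big[S_i(t)-S_i(\tau_i)\big]+\sum_{r=0}^{G-1}\ \sum_{D\in\mathcal D_r}\big[S_D(\tau_d)-S_D(\tau_{d'})\big].
\end{equation}
Each bracket is bounded by one of the variables of Proposition \ref{group}, and these do not depend on $t$.

\begin{itemize}
\item For a bracket in the first sum, take $d'=d=d''=i$, the test $(\tau_i,N]$, and the initial segment of $A_{\{i\}}$ with positions at most $t$. Condition \eqref{lightmass} holds by Lemma \ref{clock}.
\item For a bracket in the second sum, take $d''=\max D$, all of $A_D$, and the test between $\tau_d$ and $\tau_{d'}$. This interval lies in $(\tau_{d'},t]$ or in $(\tau_d,t]$. As $\psi_{d'}\le\psi_d$, condition \eqref{lightmass} again follows from Lemma \ref{clock}.
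\end{itemize}

For $D\in\mathcal D_r$, the corresponding number $P=P_D$ involves only heights $h$ with $d-2^r-b<h<d+2^r$. A given $h$ satisfies this for at most $3+b2^{-r}$ sets $D\in\mathcal D_r$. Also $\sum_{D\in\mathcal D_r}\|A_D\|^2\le1$. By Lemma \ref{profile} and \textsc{Cauchy--Schwarz},
\[
\sum_{D\in\mathcal D_r}\|A_D\|\sqrt{P_D}\le C\big(1+\sqrt b\,2^{-r/2}\big).
\]
The first sum in \eqref{tree} obeys the same bound with $r=0$. There are at most $CJ$ brackets in all. Proposition \ref{group} therefore gives
\[
\E\big(\max_t|S(t)|;\ \Omega_0\big)\le C\sqrt{\log J}\,\big(G+\sqrt b\,\big)+C(G+1)+CJ^{-1/2}\le C(\log J)^{3/2}. \qed
\]

\section{The Proof of Theorem \ref{T1}}\label{S7}

Choose $J_1$ large, and a nondecreasing integer function $q(J)\ge2$, defined for $J\ge J_1$. Let it tend to infinity so slowly that, with the constants of Theorem \ref{T2},
\[
2^J\ge N_{1/q(J)},\qquad\max\big(q(J),\,C_{1/q(J)}\big)\le\log\log J .
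\]
Put $q_j=q(J_j)$ and $J_{j+1}=\lceil(1+1/q_j)J_j\rceil$. Since $\log J_{j+1}-\log J_j\ge1/(2q_j)$, we have $j-1\le2\log J_j\,\log\log J_j$. Consequently
\begin{equation}\label{summable}
\sum_j(\log J_j)^{-1-\delta}(\log\log J_j)^2<\infty\qquad\text{for every }\delta>0.
\end{equation}

Apply Theorem \ref{T2}, with $\eps=1/q_j$, to the functions with indices in the block $(2^{J_j},2^{J_j+1}]$. Keep a set $I_j$ of exactly $\lceil2^{(1-1/q_j)J_j}\rceil$ of the selected indices. Let $n_1<n_2<\cdots$ enumerate $\bigcup_jI_j$.

The number $j(k)$ of the block containing $n_k$ does not depend on the system. Put $R_k=2^{J_{j(k)}+1}$, so that $k\le n_k\le R_k$. If $j(k)=j+1$, then $k>|I_j|$, and hence
\[
R_k\le4\cdot2^{(1+1/q_j)J_j}\le4k^{(q_j+1)/(q_j-1)} .
\]
Thus $R_k=k^{1+o(1)}$. In particular, $\log J_{j(k)}\le C\log\log(k+2)$.

Let $a$ satisfy \eqref{weyl}, and fix a rearrangement. Let $a^{[j]}$ be the part of $a$ that belongs to $I_j$. Let $M_j$ be the maximal absolute partial sum of the terms from $I_j$, taken in the rearranged order. By Theorem \ref{T2}, \textsc{Cauchy--Schwarz} and \eqref{summable},
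\[
\sum_j\E M_j\le\sum_j(\log\log J_j)(\log J_j)^{3/2}\|a^{[j]}\|\le C_\delta\Big(\sum_j(\log J_j)^{4+\delta}\|a^{[j]}\|^2\Big)^{1/2}<\infty .
\]
So $\sum_jM_j<\infty$ a.e. The $t$-th partial sum of the rearranged series equals $\sum_jP_j(t)$, where $P_j(t)$ collects the terms from $I_j$. Each $P_j(t)$ is bounded by $M_j$, and is constant for large $t$. Dominated convergence completes the proof. \qed

\section{The Proof of Proposition \ref{P1}}\label{S8}

We force every admissible subsequence to contain a copy of the \textsc{Haar} system, and then use the divergent rearrangement of \textsc{Ulyanov} and \textsc{Olevskii} (see \cite{KS}).

After enlarging the $R_k$, we may assume that they are increasing integers with $R_k\ge k$, and that the subsequences to be considered satisfy $n_k\le R_k$ for all large $k$. Put $T_0=0$ and $T_j=R_{T_{j-1}+1}$, and call the intervals $(T_{j-1},T_j]$ \emph{blocks}. The first $k$ with $n_k>T_{j-1}$ is at most $T_{j-1}+1$. So such a subsequence meets all but finitely many blocks.

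Let $r_1,r_2,\dots$ be independent symmetric signs. We group the blocks into consecutive \emph{generations}. Let $\mathcal A_{g-1}$ be generated by the $r_n$ with $n$ in the generations before the $g$-th; thus $\mathcal A_0$ is trivial. Generation $g$ has one block $B(E)$ for each atom $E$ of $\mathcal A_{g-1}$. Put
\[
f_n=\P(E)^{-1/2}\,\ind_E\,r_n\qquad\text{for }n\in B(E).
\]
This is an orthonormal martingale difference sequence. Next, group the generations into consecutive \emph{stretches}, the $m$-th of which has $2^m$ generations. Put $w_n=m$ for $n$ in the $m$-th stretch.

Fix an admissible subsequence. For each large $m$, and each block $B(E)$ in the $m$-th stretch, choose an index $n(E)\in B(E)$ from the subsequence. Give $f_{n(E)}$ the coefficient $2^{-m}\P(E)^{1/2}$, and give all other functions the coefficient zero. The squared coefficients in the $m$-th stretch add up to $2^{-m}$. Since $w_k\le w_{n_k}$, we have $\sum_ka_k^2w_k\le\sum_mm2^{-m}<\infty$.

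Number the generations of the $m$-th stretch by $l=1,\dots,2^m$. Put $\rho_l=\sum_E\ind_Er_{n(E)}$, with the sum over the atoms $E$ that label the blocks of generation $l$. The $\rho_l$ are independent symmetric signs. For such an atom $E$, the sum $\sum_{l'<l}2^{-l'}\rho_{l'}$ is constant on $E$; call its value $\vartheta(E)$. Arrange the nonzero terms of the stretch by increasing $\vartheta(E)$, and put the zero terms after them.

Given $\omega$, put $\vartheta(\omega)=\sum_{l\le2^m}2^{-l}\rho_l(\omega)$. In generation $l$ exactly one term is nonzero at $\omega$, and it equals $2^{-m}\rho_l(\omega)$. Its atom satisfies $\vartheta(E)<\vartheta(\omega)$ if and only if $\rho_l(\omega)=1$. So some initial segment of the stretch has, at $\omega$, the sum
\[
2^{-m}\,\#\{l:\rho_l(\omega)=1\}.
\]
By \textsc{Chebyshev}'s inequality and the \textsc{Borel--Cantelli} lemma, this tends to $1/2$ a.e.\ as $m\to\infty$. When the stretches are listed one after another, the series therefore fails the \textsc{Cauchy} criterion a.e. \qed

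\end{document}
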